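\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}

\begin{document}

\title[]{A SHORT PROOF THAT THE LOCAL LANGLANDS CORRESPONDENCE PRESERVES TWISTED EXTERIOR AND SYMMETRIC SQUARE FACTORS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-archimedean local field. D. She proved that the local Langlands correspondence for $\GL_n(F)$ matches the Langlands--Shahidi twisted symmetric and exterior square $L$- and $\epsilon$-factors with their Artin counterparts. Most of that proof is devoted to the stability of $\gamma$-factors, which is derived from asymptotic expansions of partial Bessel functions. We give a proof without Bessel functions. We evaluate the local coefficient on one test vector adapted to the twisting character, and locate the support of its image under the intertwining operator by the Bruhat decomposition over the residue field. This gives stability for all generic representations at once, for both squares, and in every characteristic.
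\end{abstract}

\maketitle

\section{INTRODUCTION}

Let $F$ be a non-archimedean local field and $\psi$ a non-trivial additive character of $F$. The local Langlands correspondence (LLC) attaches an irreducible admissible representation $\pi(\rho)$ of $\GL_n(F)$ to each $n$-dimensional Frobenius semisimple Weil--Deligne representation $\rho$. It is due to Laumon, Rapoport and Stuhler [17] in positive characteristic, and to Harris and Taylor [10] and Henniart [11] in characteristic zero; see also Scholze [20]. It matches $\det\rho$ with the central character, commutes with twists and duals, and preserves the local factors of pairs. It should also preserve the other factors which have an analytic definition. We give a new proof of the following case, which is the main theorem of She [24].

\begin{thm}
Let $F$ be a non-archimedean local field, $\rho$ an $n$-dimensional Frobenius semisimple Weil--Deligne representation, $\pi=\pi(\rho)$, and $\eta:F^\times\to\mathbb{C}^\times$ a character. For $R=\Sym^2$ and for $R=\wedge^2$,
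$$\epsilon(s,R\rho\otimes\eta,\psi)=\epsilon(s,\pi,R\otimes\eta,\psi),\qquad L(s,R\rho\otimes\eta)=L(s,\pi,R\otimes\eta).$$
\end{thm}

For $p$-adic fields, Henniart [13] compared the $\gamma$-factors up to a root of unity, which suffices for the $L$-factors. Cogdell, Shahidi and Tsai [5] proved the theorem for $\eta=1$, and She [24] extended their method to all $\eta$. In positive characteristic the theorem is due to Ganapathy and Lomel\'i [8].

The proofs in [5] and [24] have three parts. The first and longest is the stability of $\gamma$-factors of supercuspidal representations under highly ramified twists. It requires a formula for the local coefficient as a Mellin transform of a partial Bessel function, and an expansion of that function along the Bruhat cells. (The same method is used in [23] and [7].) The second is an equality at a base point, obtained by a globalization and an induction on $n$. The third removes the twist by another globalization and Brauer's theorem.

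We keep the third part, which follows [5] and goes back to Deligne [6], Harris [9] and Henniart [11]. Our contribution is a direct proof of stability. It applies to all generic representations, so a principal series can serve as the base point and the second part disappears.

The idea is as follows. If $\eta$ is highly ramified, we can choose $\psi$ so that $\eta(1+y)=\psi(y)$ for $y\in\p^r$, where $r$ is half the conductor of $\eta$. Then $\eta$ and the generic character combine into one character of the $r$-th congruence subgroup of the $\GSpin$ group. We test the local coefficient on an eigenvector for this character. Its image under the intertwining operator is again an eigenvector, and this alone confines all the integrals to integral points. The local coefficient is therefore determined by the restriction of one Whittaker function to $\GL_n(\OO)$, and that restriction depends only on the central character.

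The Whittaker functions in question are Howe vectors. They appear in Rodier [19], and were applied to Rankin--Selberg $\gamma$-factors by Baruch [3]. Lemma 5.3 is a form of a classical argument of Howe [14]. Jo and Krishnamurthy [15] compute local coefficients for pairs of general linear groups on test vectors supplied by types and covers. The use of a linear form on the Lie algebra to keep track of a vector is borrowed from the orbit method, as in Nelson and Venkatesh [18]. We prove what we need of these ideas.

The results we quote are the LLC, the formal properties of the two kinds of local factors, and the theorems of Harris and of L. Lafforgue recalled in Section 4. We use no result of [5] or [24], and we do not use the comparison theorems of [8] or [13]. Sections 2--4 reduce Theorem 1.1 to stability, which is proved in Sections 5--7.

\section{TWISTED EXTERIOR AND SYMMETRIC SQUARE $L$- AND $\gamma$-FACTORS}

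Let $H$ be the split group $\GSpin_{2n+1}$ if $R=\Sym^2$, and $\GSpin_{2n}$ if $R=\wedge^2$. (For $R=\wedge^2$ and $n=1$ all factors are $1$, and no group is needed.) The character lattice of its maximal torus has a basis $e_0,\dots,e_n$, with dual basis $e_0^*,\dots,e_n^*$ [2]. The simple roots and coroots are $\alpha_j=e_j-e_{j+1}$ and $\alpha_j^\vee=e_j^*-e_{j+1}^*$ for $1\le j<n$, together with
$$\alpha_n=e_n,\quad \alpha_n^\vee=2e_n^*-e_0^*\qquad\text{or}\qquad \alpha_n=e_{n-1}+e_n,\quad \alpha_n^\vee=e_{n-1}^*+e_n^*-e_0^*$$
in the two cases respectively. Let $P=MN$ be the standard parabolic subgroup obtained by omitting $\alpha_n$. Then $M=\GL_n\times\GL_1$, where $e_1^*,\dots,e_n^*$ are the diagonal cocharacters of $\GL_n$ and $\GL_1$ is the image of $e_0^*$. Put $\xi=-e_0$. This is the character $(g,b)\mapsto b^{-1}$ of $M$.

For an irreducible generic representation $\pi$ of $\GL_n(F)$, consider the representation
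$$\sigma=\pi\boxtimes\eta^{-1}=\pi\otimes(\eta\circ\xi)$$
of $M(F)$. By definition $\gamma(s,\pi,R\otimes\eta,\psi)$ is the local coefficient $C_\psi(s,\sigma)$, which we recall in Section 5.2. It is a rational function of $q^{-s}$, where $q$ is the order of the residue field. The definition extends to all irreducible $\pi$ by the Langlands classification. We need the following standard properties; see [22, Theorem 3.5] and [13, \S2] in characteristic zero, and [8, \S3.1] in positive characteristic.

\begin{itemize}
\item[(F1)] If $\pi$ has supercuspidal support $\pi_1,\dots,\pi_t$, then
$$\gamma(s,\pi,R\otimes\eta,\psi)=\prod_i\gamma(s,\pi_i,R\otimes\eta,\psi)\prod_{i<j}\gamma(s,\pi_i\times\pi_j\eta,\psi).$$
For $n=1$ and $R=\Sym^2$ the factor is Tate's $\gamma(s,\pi^2\eta,\psi)$.

\item[(F2)] Replacing $\psi(x)$ by $\psi(bx)$ multiplies the factor by
$$\omega_\pi(b)^{n\pm1}\big(\eta(b)|b|^{s-1/2}\big)^{n(n\pm1)/2}.$$
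Here $\omega_\pi$ is the central character, and the sign is $+$ for $\Sym^2$ and $-$ for $\wedge^2$.

\item[(F3)] Replacing $(\pi,\eta)$ by $(\pi|\det|^t,\eta|\cdot|^{t'})$ replaces $s$ by $s+2t+t'$.

\item[(F4)] Let $\mathbb F$ be a global field, $\Pi$ a cuspidal automorphic representation of $\GL_n(\mathbb A_{\mathbb F})$, $\tilde\eta$ a Hecke character, and $\Psi$ a non-trivial character of $\mathbb A_{\mathbb F}/\mathbb F$. For every sufficiently large finite set $S$ of places,
$$L^S(s,\Pi,R\otimes\tilde\eta)=\prod_{v\in S}\gamma(s,\Pi_v,R\otimes\tilde\eta_v,\Psi_v)\cdot L^S(1-s,\Pi^\vee,R\otimes\tilde\eta^{-1}).$$
The archimedean $\gamma$-factors here are the Artin factors [21].
\end{itemize}

For $\pi$ tempered and $\eta$ unitary, $L(s,\pi,R\otimes\eta)^{-1}$ is defined as the polynomial in $q^{-s}$ with constant term $1$ that has the same zeros as $\gamma(s,\pi,R\otimes\eta,\psi)$. The shift in (F3) extends this definition to quasi-tempered $\pi$ and all $\eta$. If $\pi$ is the Langlands quotient attached to quasi-tempered representations $\pi_1,\dots,\pi_t$, one sets
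\begin{equation}\label{Ldef}
L(s,\pi,R\otimes\eta)=\prod_iL(s,\pi_i,R\otimes\eta)\prod_{i<j}L(s,\pi_i\times\pi_j\eta).
\end{equation}
Finally, the $\epsilon$-factor is determined by
\begin{equation}\label{edef}
\gamma(s,\pi,R\otimes\eta,\psi)=\epsilon(s,\pi,R\otimes\eta,\psi)\frac{L(1-s,\pi^\vee,R\otimes\eta^{-1})}{L(s,\pi,R\otimes\eta)}.
\end{equation}
On the arithmetic side the analogous relation defines the $\gamma$-factor. We refer to [6] and [25] for the formal properties of Artin factors.

\section{STABLE EQUALITY}

Fix $R$, and consider the following function of $s$:
$$\delta(\rho,\eta)=\frac{\gamma(s,\pi(\rho),R\otimes\eta,\psi)}{\gamma(s,R\rho\otimes\eta,\psi)}.$$

\begin{lemma}
\textup{(a)} $\delta(\rho,\eta)$ is independent of $\psi$, and unramified twists of $\rho$ and $\eta$ only translate $s$.

\textup{(b)} If $\rho_1,\dots,\rho_t$ are the irreducible constituents of $\rho$ as a representation of the Weil group $W_F$, then $\delta(\rho,\eta)=\prod_i\delta(\rho_i,\eta)$.

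\textup{(c)} If $\rho$ is a sum of characters, then $\delta(\rho,\eta)=1$.
\end{lemma}

\begin{proof}
Since $\det R\rho=(\det\rho)^{n\pm1}$, the Artin factors also satisfy (F2) and (F3). This gives (a). The Artin $\gamma$-factor depends only on the underlying representation of $W_F$, and
\begin{equation}\label{Rsum}
R\Big(\bigoplus_i\rho_i\Big)=\bigoplus_iR\rho_i\ \oplus\ \bigoplus_{i<j}\rho_i\otimes\rho_j.
\end{equation}
The supercuspidal support of $\pi(\rho)$ consists of the $\pi(\rho_i)$, and the LLC preserves the factors of pairs. So (b) and (c) follow from (F1).
\end{proof}

\begin{proposition}[\textbf{Stable equality}]
For each $\rho$, we have $\delta(\rho,\eta)=1$ whenever the conductor of $\eta$ is large enough.
\end{proposition}

This follows from a stability statement on each side. The arithmetic one is due to Deligne [6, Lemme 4.16].

\begin{proposition}[\textbf{Arithmetic stability}]
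Let $V_1,V_2$ be representations of $W_F$ with the same dimension and determinant. Then $\gamma(s,V_1\otimes\eta,\psi)=\gamma(s,V_2\otimes\eta,\psi)$ whenever the conductor of $\eta$ is large enough.
\end{proposition}

The analytic one will be proved in Section 7.

\begin{proposition}[\textbf{Analytic stability}]
Let $\pi_1,\pi_2$ be irreducible generic representations of $\GL_n(F)$ with the same central character. Then
$$\gamma(s,\pi_1,R\otimes\eta,\psi)=\gamma(s,\pi_2,R\otimes\eta,\psi)$$
for all $\psi$, whenever the conductor of $\eta$ is large enough.
\end{proposition}

\begin{proof}[Proof of Proposition 3.2]
By Lemma 3.1(b) we may take $\rho$ irreducible, so that $\pi(\rho)$ is supercuspidal and hence generic. Choose a sum $\rho_0$ of $n$ characters, all with the same absolute value, such that $\det\rho_0=\det\rho$. Then $\pi(\rho_0)$ is quasi-tempered, hence generic, and it has the same central character as $\pi(\rho)$. Moreover $\det R\rho_0=\det R\rho$. Propositions 3.3 and 3.4 give $\delta(\rho,\eta)=\delta(\rho_0,\eta)$, which is $1$ by Lemma 3.1(c).
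\end{proof}

\section{PROOF OF THE MAIN THEOREM}

Call a representation $\rho$ of $W_F$ \emph{globalizable} if there are a global field $\mathbb F$, a place $v_0$ with $\mathbb F_{v_0}=F$, a unitary representation $\Sigma$ of $W_{\mathbb F}$, and a cuspidal automorphic representation $\Pi$, such that $\Sigma_{v_0}$ is an unramified twist of $\rho$ and $\Pi_v=\pi(\Sigma_v)$ at every place $v$.

\begin{lemma}[\textbf{Equality for globalizable representations}]
If $\rho$ is globalizable, then $\delta(\rho,\eta)=1$ for every $\eta$.
\end{lemma}

\begin{proof}
By Lemma 3.1(a) we may assume that $\Sigma_{v_0}=\rho$ and that $\eta$ has finite order. At each finite place $v\ne v_0$ where $\Sigma$ ramifies, Proposition 3.2 provides a character $\eta_v$ of finite order with $\delta(\Sigma_v,\eta_v)=1$. Finitely many local characters of finite order are always components of a single Hecke character [1, Chapter X, Theorem 5]. So there is a Hecke character $\tilde\eta$ with these components $\eta_v$ and with $\tilde\eta_{v_0}=\eta$.

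Dividing (F4) by the functional equation for $R\Sigma\otimes\tilde\eta$ gives $\prod_v\delta(\Sigma_v,\tilde\eta_v)=1$. Every term with $v\neq v_0$ equals $1$. This holds by construction where $\Sigma$ ramifies, by Lemma 3.1(c) at the other finite places, and by (F4) at infinity. Hence the term at $v_0$ is $1$ as well.
\end{proof}

In characteristic zero, globalizable representations are supplied by Harris's non-Galois automorphic induction [9], which is also a step in the proof of the LLC. For the following form see [10, \S VII.2] and [20, \S13], and see also [12] for the compatibility at all places.

\begin{thm}[Harris]
Let $\mathbb F\subset\mathbb E\subset\mathbb L$ be CM fields containing an imaginary quadratic field in which the prime $p$ splits, with $\mathbb L/\mathbb F$ Galois and solvable. Let $\mathcal X$ be a Hecke character of $\mathbb E$ such that:
\begin{itemize}
\item[(i)] $\mathcal X(\bar z)=\mathcal X(z)^{-1}$;
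\item[(ii)] at each complex embedding $\iota$ of $\mathbb E$, the component of $\mathcal X$ is $z\mapsto(z/\bar z)^{p_\iota}$, and the integers $p_\iota$ are distinct;
\item[(iii)] some place $v_1\mid p$ of $\mathbb F$ has only one extension to $\mathbb L$, and the stabilizer of $(\mathcal X\circ N_{\mathbb L/\mathbb E})_{v_1}$ in $\Gal(\mathbb L/\mathbb F)$ is $\Gal(\mathbb L/\mathbb E)$.
\end{itemize}
Put $\Sigma=\Ind_{W_{\mathbb E}}^{W_{\mathbb F}}\mathcal X$. Then there is a cuspidal automorphic representation $\Pi$ with $\Pi_v=\pi(\Sigma_v)$ for all $v$.
\end{thm}

The next lemma is well known. We include the construction for completeness.

\begin{lemma}[\textbf{Globalization}]
\textup{(a)} If $F$ has positive characteristic, every irreducible representation of $W_F$ with finite image is globalizable.

\textup{(b)} If $F$ is $p$-adic, $E/F$ is finite, and $\chi$ is a character of $E^\times$ of finite order, then $\Ind_{W_E}^{W_F}\chi$ is globalizable.
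\end{lemma}

\begin{proof}
A finite Galois extension $L/F$ is the completion of a Galois extension $\mathbb L_0/\mathbb F_0$ of global fields with the same group. Indeed, take a dense global subfield of $L$, let $\mathbb L_0$ be the compositum of its conjugates under $\Gal(L/F)$, and let $\mathbb F_0$ be the fixed field. In characteristic zero, Krasner's lemma and weak approximation allow us to take these fields totally real.

(a) Take for $L$ the field cut out by the representation. The latter becomes an irreducible representation $\Sigma$ of $\Gal(\mathbb L_0/\mathbb F_0)$. By L. Lafforgue [16, VI.9 and VII.5], every such $\Sigma$ corresponds at all places to a cuspidal automorphic representation.

(b) Take $L\supset E$. Let $\mathbb L/\mathbb F$ be obtained by composing $\mathbb L_0/\mathbb F_0$ with a biquadratic CM field which is linearly disjoint from $\mathbb L_0$ and in which $p$ splits completely. Then $\mathbb L/\mathbb F$ has the solvable group $\Gal(L/F)$, and it has completion $L/F$ at two places $v_0,v_1$ which are not complex conjugate. Let $\mathbb E$ be the subfield corresponding to $E$.

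Write $E=F(b)$, and choose a character $\chi'$ of $\OO_E^\times$ with $\chi'(\exp z)=\psi(\tr_{E/F}bz)$ for $z$ in a fixed small ideal. Then $\chi'(N_{L/E}\exp z)=\psi(\tr_{L/F}bz)$ for $z$ in a fixed small ideal of $\OO_L$. After multiplying $b$ by a large element of $F$, the stabilizer of $\chi'\circ N_{L/E}$ is therefore $\Gal(L/E)$.

Let $C$ be the group of id\`eles $z$ of $\mathbb E$ with $z\bar z=1$, modulo the principal ones. It is compact. The product of the archimedean unit circles and of the two copies of $\OO_E^\times$ at $v_0$ and $v_1$ embeds in $C$. So $C$ has a character $\mathcal X_1$ with exponents $1,2,3,\dots$ on the circles, and equal to $\chi$ and $\chi'$ on the two copies of $\OO_E^\times$. Now $\mathcal X(z)=\mathcal X_1(z/\bar z)$ satisfies (i)--(iii), and $\mathcal X_{v_0}\chi^{-1}$ is unramified. Apply Theorem 4.2.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem 1.1}]
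We first show that $\delta(\rho,\eta)=1$. An irreducible representation of $W_F$ is an unramified twist of one with finite image. So by Lemma 3.1 we may take $\rho$ irreducible with finite image. In positive characteristic, Lemmas 4.1 and 4.3(a) apply directly. In characteristic zero, Brauer's theorem writes $\rho$ as an integral combination of the representations in Lemma 4.3(b), and we conclude by Lemmas 4.1 and 3.1(b). Thus the $\gamma$-factors agree for all $\rho$ and $\eta$.

For the $L$-factors we argue as in [13]. Suppose that $\pi$ is tempered and $\eta$ is unitary. View $\rho$ as a representation of $W_F\times\mathrm{SL}_2(\mathbb C)$. It is bounded on $W_F$, and hence so is $V=R\rho\otimes\eta$. The poles of $L(s,V)$ therefore have $\mathrm{Re}(s)\le0$, while those of $L(1-s,V^\vee)$ have $\mathrm{Re}(s)\ge1$. So the zeros of $\gamma(s,V,\psi)$ are exactly the poles of $L(s,V)$, with multiplicity. This says that $L(s,\pi,R\otimes\eta)=L(s,V)$. A shift of $s$ gives the quasi-tempered case, and comparing \eqref{Ldef} with \eqref{Rsum} gives the general case. The equality of $\epsilon$-factors now follows from \eqref{edef}.
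\end{proof}

It remains to prove Proposition 3.4. The rest of the paper is local and does not use the LLC.

\section{PREPARATIONS FOR ANALYTIC STABILITY}

Let $\OO$ be the ring of integers of $F$, $\p$ its maximal ideal, and $\kappa=\OO/\p$. We often write $H,P,\dots$ for the groups of $F$-points. Gothic letters denote Lie algebras over $\OO$, and bars denote opposite subgroups.

\subsection{THE STRUCTURE OF $H$}
Regard $H$ as a split reductive group over $\OO$, with Borel subgroup $B=TU$. Fix a Chevalley system of root subgroups $x_\alpha$ and root vectors $X_\alpha$ which extends the usual one on $\GL_n\subset M$. An additive character $\psi$ defines a generic character of $U$, again written $\psi$, by $\psi(x_\alpha(y))=\psi(y)$ for $\alpha$ simple.

The Weyl group $\mathsf W$ acts on $e_1,\dots,e_n$ by signed permutations and fixes $2e_0+e_1+\dots+e_n$. The Weyl group $\mathsf W_M$ of $M$ consists of the permutations without signs. For $w_1\in\mathsf W$ it follows that $w_1\xi=\xi-\sum e_j$, where the sum is over those $j$ for which $-e_j$ is among $w_1e_1,\dots,w_1e_n$. Hence
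\begin{equation}\label{minus}
w_1\notin\mathsf W_M\quad\Longrightarrow\quad\langle w_1\xi,e_j^*\rangle=-1\ \text{ for some }1\le j\le n.
\end{equation}

Let $w\in H(\OO)$ be the canonical representative of $w_Hw_M$, where $w_H$ and $w_M$ are the longest elements of $\mathsf W$ and $\mathsf W_M$. There is a standard parabolic subgroup $P'=M'N'$ with $wMw^{-1}=M'$ and $wPw^{-1}=\bar P'$. The element $w$ makes the roots of $N$ negative. It carries the simple roots $\alpha$ of $M$ to those of $M'$, and for these $\Ad(w)X_\alpha=X_{w\alpha}$.

Multiplication $\bar N\times M\times N\to H$ is an open immersion over $\OO$. So an element of $H(\OO)$ lies in
$$\mathcal C=\bar N(\OO)M(\OO)N(\OO)$$
as soon as its reduction lies in $\bar P(\kappa)P(\kappa)$. For $r\ge1$, the normal subgroup $K_r=\ker(H(\OO)\to H(\OO/\p^r))$ of $H(\OO)$ has an Iwahori factorization with respect to each standard parabolic subgroup. In particular
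\begin{equation}\label{iwahori}
\bar N\cap PK_r=\bar N\cap K_r,\qquad N'\cap\bar P'K_r=N'\cap K_r.
\end{equation}
We put $G_r=K_r\cap\GL_n(F)=1+\Mat_n(\p^r)$.

\subsection{LOCAL COEFFICIENTS}
Realize a generic $\pi$ on its Whittaker model $\mathcal W(\pi,\psi)$, with Whittaker functional $\lambda(W)=W(1)$. Put $\sigma_s=\sigma\otimes|\det|^{s/2}$, and let $I(s,\sigma)=\Ind_P^H\sigma_s$ be the normalized induced representation. For $\mathrm{Re}(s)$ large, the integral
$$Jf(h)=\int_{\bar N}f(\bar uh)\,d\bar u$$
converges and defines an intertwining operator $J:I(s,\sigma)\to\Ind_{\bar P}^H\sigma_s$. These two spaces carry the Whittaker functionals
$$\Omega(f)=\int_{N'}\lambda(f(w^{-1}u))\psi^{-1}(u)\,du,\qquad \bar\Omega(\phi)=\int_N\lambda(\phi(u))\psi^{-1}(u)\,du,$$
understood as limits over increasing compact open subgroups [4]. The local coefficient is determined by
\begin{equation}\label{lc}
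\Omega(f)=C_\psi(s,\sigma)\,\omega_\sigma(z_0)\,\bar\Omega(Jf),
\end{equation}
where $z_0$ is a fixed central element of $M(\OO)$.

This is the usual definition, rewritten. The usual intertwining operator is $Af(h)=Jf(w^{-1}h)$. The usual Whittaker functional on its target is $f'\mapsto\int_N\lambda(f'(w'^{-1}u))\psi^{-1}(u)\,du$, where $w'$ is the canonical representative of $w_Hw_{M'}$. So $z_0=(w'w)^{-1}$. This element lies in $T(\OO)$ and fixes the simple root vectors of $M$, so it is central in $M$. Some authors normalize the $\gamma$-factor with $\sigma^\vee$ or $\psi^{-1}$ in place of $\sigma$ or $\psi$. The statement of Proposition 3.4 is unaffected by such changes.

\subsection{CHARACTERS OF CONGRUENCE SUBGROUPS}
From now on $\pi_1,\pi_2$ are as in Proposition 3.4, with central character $\omega$. Let $\psi_0$ be an additive character which is trivial on $\OO$ but not on $\p^{-1}$. Choose $W_i^0\in\mathcal W(\pi_i,\psi_0)$ with $W_i^0(1)=1$, and choose $d\ge1$ such that both $W_i^0$ are right invariant under $G_d$. We will prove Proposition 3.4 for every $\eta$ of conductor $\p^a$ with
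$$a\ge2d.$$
Put $r=\lceil a/2\rceil$, so that $r\ge d$ and $a-r\ge d$. Since $2r\ge a$, the map $y\mapsto\eta(1+y)$ is a character of $\p^r$. Extend it to a character $\psi$ of $F$:
\begin{equation}\label{psi}
\eta(1+y)=\psi(y)\qquad(y\in\p^r).
\end{equation}
By (F2) it is enough to treat this $\psi$. It is trivial on $\p^a$ but not on $\p^{a-1}$. Hence $\psi(x)=\psi_0(cx)$ with $c$ of valuation $-a$, and for $b\in F$,
\begin{equation}\label{dual}
\psi(b\,\p^r)=1\quad\Longrightarrow\quad b\in\p^{a-r}\subset\p^d.
\end{equation}

The rest of this subsection applies both to $(H,K_r)$ and to $(\GL_n,G_r)$. There is a canonical isomorphism $K_r/K_{2r}\simeq\p^r\mathfrak h/\p^{2r}\mathfrak h$, which is equivariant under conjugation by $H(\OO)$. It sends $x_\alpha(y)$ to $yX_\alpha$, and $\nu(1+y)$ to $y\nu$ for each cocharacter $\nu$ of $T$. On $G_r$ it is $k\mapsto k-1$. Through this isomorphism, an $\OO$-linear form $\ell:\mathfrak h\to\OO$ defines a character $\theta_\ell=\psi\circ\ell$ of $K_r$.

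For $x\in H(\OO)$ write $x\ell=\ell\circ\Ad(x^{-1})$. If a function $\phi$ satisfies $\phi(hk)=\theta_\ell(k)\phi(h)$ for all $k\in K_r$, then
\begin{equation}\label{move}
\phi(kx)=\theta_{x\ell}(k)\phi(x)\qquad(k\in K_r,\ x\in H(\OO)).
\end{equation}

For an algebraic character $\mu$ of $T$, let $\tau_\mu$ be the linear form which is the differential of $\mu$ on $\mathfrak t$, is $1$ on $X_\alpha$ for each simple root $\alpha$, and is $0$ on all other root vectors. Then $\theta_{\tau_\mu}$ agrees with the generic character $\psi$ on $U\cap K_r$.

\begin{lemma}
Let $u\in U$ and $\bar u\in\bar U$ be points over $\OO$ or over $\kappa$, and let $\alpha$ be a simple root. Then
$$\textup{(a)}\ \ (u\tau_\mu)(X_\alpha)=1;\qquad \textup{(b)}\ \ \bar u\tau_\mu=\tau_\mu\ \text{on }\bar{\mathfrak b};\qquad \textup{(c)}\ \ (\bar u\tau_0)(X_\alpha)=1.$$
\end{lemma}

\begin{proof}
Grade the Lie algebra by height. The operator $\Ad(u^{-1})-1$ strictly raises heights, and $\Ad(\bar u^{-1})-1$ strictly lowers them. The form $\tau_\mu$ vanishes outside heights $0$ and $1$, and $\tau_0$ vanishes outside height $1$.
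\end{proof}

\subsection{TWO LEMMAS ON $\GL_n$}
In this subsection $U$, $T$, $\bar U$ and $\tau_0$ refer to $\GL_n$.

\begin{lemma}[\textbf{Howe vectors}]
There are $W_i\in\mathcal W(\pi_i,\psi)$, $i=1,2$, such that
$$W_i(1)=1,\qquad W_i(gk)=\theta_{\tau_0}(k)W_i(g)\ \ (k\in G_r),\qquad W_1=W_2\ \text{ on }\GL_n(\OO).$$
\end{lemma}

\begin{proof}
Put $D=\mathrm{diag}(c^{n-1},\dots,c,1)$ and $W_i'(g)=W_i^0(DgD^{-1})$. Then $W_i'\in\mathcal W(\pi_i,\psi)$. Let $\Xi$ be the set of products $uzt\bar u$ with $u\in U(\OO)$, $z\in\OO^\times$ scalar, $t\in T\cap G_d$ and $\bar u\in\bar U(\OO)$. Since $D\bar U(\OO)D^{-1}\subset G_d$, we have
$$W_i'(uzt\bar u)=\psi(u)\omega(z).$$
In particular $W_1'=W_2'$ on $\Xi$, and $W_i'=\theta_{\tau_0}$ on $G_r$. Since $U\times T\times\bar U\to\GL_n$ is an open immersion, whether $g\in\GL_n(\OO)$ lies in $\Xi$ depends only on $g$ modulo $\p^d$. So $\Xi G_r=\Xi$. Using the Haar measure of total mass $1$, define
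$$W_i(g)=\int_{G_r}\theta_{\tau_0}(k)^{-1}W_i'(gk)\,dk.$$
Then the first two properties hold, and $W_1=W_2$ on $\Xi$.

It remains to show that if $g\in\GL_n(\OO)$ and $W_i(g)\ne0$, then $g\in\Xi$. Both conditions are unchanged when $g$ is multiplied on the left by $U(\OO)$. Apply \eqref{move} with $k=x_\alpha(y)$, $y\in\p^r$. By \eqref{dual} we obtain
\begin{equation}\label{cong}
(g\tau_0)(X_\alpha)\equiv1\pmod{\p^d}\qquad\text{for every simple root }\alpha.
\end{equation}
By the Bruhat decomposition we may assume that $g$ reduces modulo $\p$ to $w_1\bar u$, where $w_1$ is a monomial matrix and $\bar u\in\bar U(\kappa)$. If $w_1$ is not diagonal, then $w_1^{-1}\alpha<0$ for some simple $\alpha$. Lemma 5.1(b) then gives $(g\tau_0)(X_\alpha)\in\p$, contrary to \eqref{cong}.

Hence $g\in U(\OO)T(\OO)\bar U(\OO)$, and we may assume that $g=t\bar u$ with $t\in T(\OO)$ and $\bar u\in\bar U(\OO)$. By Lemma 5.1(c), $(g\tau_0)(X_\alpha)=\alpha(t)^{-1}$. So \eqref{cong} says that $t$ is scalar modulo $\p^d$, that is, $g\in\Xi$.
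\end{proof}

\begin{lemma}[\textbf{Nilpotence}]
Let $Y\in\Mat_n(\OO)$. Suppose that a non-zero vector $v$ of $\pi_i$ satisfies $\pi_i(1+X)v=\psi(\tr YX)v$ for all $X\in\Mat_n(\p^r)$. Then $Y$ is nilpotent modulo $\p$.
\end{lemma}

\begin{proof}
The translates of $v$ span $\pi_i$, and $\pi_i$ has a non-zero $G_d$-fixed vector. So some translate $\pi_i(g)v$ has non-zero average over $G_d$. The character by which $G_r$ acts on $v$ must then be trivial on $G_r\cap g^{-1}G_dg$. With $\Lambda=\Mat_n(\OO)$, this says that $Y$ annihilates $\p^r\Lambda\cap\p^dg^{-1}\Lambda g$ under the pairing $\psi(\tr YX)$. The annihilator of an intersection of two lattices is the sum of their annihilators, so
$$Y\in\p^{a-r}\Lambda+\p^{a-d}g^{-1}\Lambda g\ \subset\ \p\Lambda+g^{-1}(\p\Lambda)g.$$
Thus $Y$ is congruent modulo $\p\Lambda$ to an integral matrix which is conjugate to an element of $\p\Lambda$. So all the non-leading coefficients of its characteristic polynomial lie in $\p$.
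\end{proof}

\section{ANALYSIS OF THE SUPPORT}

We return to $H$, and put $\sigma_i=\pi_i\boxtimes\eta^{-1}$ and $\tau=\tau_{w\xi}$. The following proposition takes the place of the asymptotic expansions in [5] and [24].

\begin{proposition}
Suppose that $\phi\in\Ind_{\bar P}^H\sigma_{i,s}$ satisfies $\phi(hk)=\theta_\tau(k)\phi(h)$ for all $k\in K_r$. If $x\in H(\OO)$ and $\phi(x)\neq0$, then $x\in\mathcal C$ and $xw\in\mathcal C$.
\end{proposition}

\begin{proof}
Inflate $\sigma_i$ to $\bar P$. By \eqref{move},
$$\sigma_i(k)\phi(x)=\theta_{x\tau}(k)\phi(x)\qquad(k\in\bar P\cap K_r).$$
Let $\ell$ be the reduction of $x\tau$ modulo $\p$. First take $k$ in a root subgroup of $\bar N$, where $\sigma_i$ is trivial, and use \eqref{dual}. Then take $k\in G_r$, where $\sigma_i=\pi_i$, and use Lemma 5.3. We obtain:
\begin{itemize}
\item[(i)] $\ell(X_\beta)=0$ for every root $\beta$ of $\bar N$;
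\item[(ii)] the restriction of $\ell$ to $\mathfrak{gl}_n(\kappa)$ is $X\mapsto\tr YX$ with $Y$ nilpotent.
\end{itemize}
The hypothesis and the conclusions are unchanged when $x$ is multiplied on the left by $\bar P(\OO)$, and $\bar P(\OO)$ maps onto $\bar P(\kappa)$. We now use the two Bruhat decompositions
$$H(\kappa)=\bar P(\kappa)\,\mathsf W\,U(\kappa)=\bar P(\kappa)\,\mathsf W\,\bar U(\kappa).$$

To prove that $x\in\mathcal C$, we may assume that $x$ reduces to $w_1u$, where $w_1$ represents an element of $\mathsf W$ and $u\in U(\kappa)$. For each simple root $\alpha$, Lemma 5.1(a) gives $\ell(\Ad(w_1)X_\alpha)=1$. By (i), $w_1\alpha$ is therefore a root of $P$. So $w_1Bw_1^{-1}\subset P$, which forces $w_1\in\mathsf W_M$. Thus $x$ reduces to an element of $P(\kappa)$, and $x\in\mathcal C$.

To prove that $xw\in\mathcal C$, we may assume instead that $x$ reduces to $w_2\bar u$, where $w_2$ represents an element of $\mathsf W$ and $\bar u\in\bar U(\kappa)$. By Lemma 5.1(b), $\ell$ agrees with $w_2\tau$ on $\Ad(w_2)\bar{\mathfrak b}$. Hence $\ell$ vanishes on the root vectors of the Borel subalgebra $\mathfrak{gl}_n\cap\Ad(w_2)\bar{\mathfrak b}$ of $\mathfrak{gl}_n$, and it is the differential of $w_2w\xi$ on $\mathfrak t$. So $Y$ is triangular after a permutation of the basis, and its diagonal entries are the images in $\kappa$ of the integers $\langle w_2w\xi,e_j^*\rangle$. By (ii) none of these integers is $-1$. By \eqref{minus}, $w_2w\in\mathsf W_M$. Since $w^{-1}\bar Uw\subset P$, the reduction $(w_2w)(w^{-1}\bar uw)$ of $xw$ lies in $P(\kappa)$, and $xw\in\mathcal C$.
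\end{proof}

\section{ANALYTIC STABILITY}

\begin{proof}[\textbf{Proof of Proposition 3.4}]
Take $\mathrm{Re}(s)$ large. We construct $f_i\in I(s,\sigma_i)$ such that
\begin{equation}\label{goal}
\Omega(f_1)=\Omega(f_2)\ne0\qquad\text{and}\qquad\bar\Omega(Jf_1)=\bar\Omega(Jf_2).
\end{equation}

\emph{The test vectors.} Let $W_i$ be as in Lemma 5.2. We claim that
$$\sigma_i(p)W_i=\theta_\tau(wpw^{-1})W_i\qquad(p\in P\cap K_r).$$
It suffices to check this on the generators $\nu(1+y)$ and $x_\alpha(y)$, where $y\in\p^r$, $\nu$ is a cocharacter of $T$, and $\alpha$ is a root of $P$. For $p=\nu(1+y)$ both sides are $\psi(\langle\xi,\nu\rangle y)W_i$, by \eqref{psi}. For $p=x_\alpha(y)$ both sides are $\psi(y)W_i$ if $\alpha$ is a simple root of $M$, and $W_i$ otherwise, by the properties of $w$ listed in Section 5.1.

By the claim, there is a well-defined $f_i\in I(s,\sigma_i)$ supported on $Pw^{-1}K_r$ with
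$$f_i(pw^{-1}k)=\theta_\tau(k)\,\delta_P^{1/2}(p)\,\sigma_{i,s}(p)W_i\qquad(p\in P,\ k\in K_r),$$
where $\delta_P$ is the modulus character. If $h=pw^{-1}k$ lies in $H(\OO)$, then $p\in P(\OO)$ and $\lambda(f_i(h))=\theta_\tau(k)\eta(\xi(p))W_i(g)$, where $g\in\GL_n(\OO)$ is the $\GL_n$-component of $p$. So Lemma 5.2 gives
\begin{equation}\label{agree}
\lambda\circ f_1=\lambda\circ f_2\quad\text{on }H(\OO).
\end{equation}

\emph{The first functional.} Let $u\in N'$. Then $f_i(w^{-1}u)\neq0$ if and only if $u\in\bar P'K_r$, which by \eqref{iwahori} means $u\in K_r$. For such $u$ we have $\lambda(f_i(w^{-1}u))=\theta_\tau(u)=\psi(u)$. Hence $\Omega(f_i)=\mathrm{vol}(N'\cap K_r)$ for $i=1,2$.

\emph{The second functional.} We show that $\lambda(Jf_1(u))=\lambda(Jf_2(u))$ for every $u\in N$. We may assume that $\phi(u)\ne0$ for at least one of the two functions $\phi=Jf_1,Jf_2$. Since $J$ commutes with right translations, Proposition 6.1 applies to $\phi$.

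By the Iwasawa decomposition, $u\in\bar Px$ for some $x\in H(\OO)$. Then $\phi(x)\ne0$, so $x\in\mathcal C$. Thus $u\in\bar PN(\OO)$, that is, $u\in N(\OO)$. Applying Proposition 6.1 to $u$ itself, we can write
$$uw=\bar u_0p,\qquad \bar u_0\in\bar N(\OO),\quad p\in P(\OO).$$
Now let $\bar u\in\bar N$, and suppose that $\bar uu$ lies in the common support $Pw^{-1}K_r=PK_rw^{-1}$ of $f_1$ and $f_2$. Then $\bar u\bar u_0\in PK_rp^{-1}=PK_r$. By \eqref{iwahori} we get $\bar u\bar u_0\in K_r$, so $\bar u\in\bar N(\OO)$. Therefore
$$\lambda(Jf_i(u))=\int_{\bar N(\OO)}\lambda(f_i(\bar uu))\,d\bar u\qquad(i=1,2).$$
Here $\bar uu\in H(\OO)$, so by \eqref{agree} the integral does not depend on $i$. This proves \eqref{goal}.

The representations $\sigma_1$ and $\sigma_2$ have the same central character. So \eqref{lc} and \eqref{goal} give $C_\psi(s,\sigma_1)=C_\psi(s,\sigma_2)$ for $\mathrm{Re}(s)$ large, and hence for all $s$ by rationality. This proves Proposition 3.4 and completes the proof of Theorem 1.1.
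\end{proof}

\section{REFERENCES}

[1] E. Artin, J. Tate, ``Class Field Theory'', W. A. Benjamin, 1968.

[2] M. Asgari, F. Shahidi, ``Generic transfer for general spin groups'', Duke Math. J. 132 (2006), pp. 137--190.

[3] E. M. Baruch, ``On the gamma factors attached to representations of $U(2,1)$ over a $p$-adic field'', Israel J. Math. 102 (1997), pp. 317--345.

[4] W. Casselman, J. Shalika, ``The unramified principal series of $p$-adic groups II: the Whittaker function'', Compositio Math. 41 (1980), pp. 207--231.

[5] J. W. Cogdell, F. Shahidi, T.-L. Tsai, ``Local Langlands correspondence for $\GL_n$ and the exterior and symmetric square $\varepsilon$-factors'', Duke Math. J. 166 (2017), pp. 2053--2132.

[6] P. Deligne, ``Les constantes des \'equations fonctionnelles des fonctions $L$'', in Modular Functions of One Variable II, Lecture Notes in Math. 349, Springer, 1973, pp. 501--597.

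[7] T. Deng, D. She, ``Stability of the exterior cube $\gamma$-factors for $\GL(6)$'', arXiv:2606.28091.

[8] R. Ganapathy, L. Lomel\'i, ``On twisted exterior and symmetric square $\gamma$-factors'', Ann. Inst. Fourier 65 (2015), pp. 1105--1132; arXiv:1402.4056.

[9] M. Harris, ``The local Langlands conjecture for $\GL(n)$ over a $p$-adic field, $n<p$'', Invent. Math. 134 (1998), pp. 177--210.

[10] M. Harris, R. Taylor, ``The Geometry and Cohomology of Some Simple Shimura Varieties'', Ann. of Math. Studies 151, Princeton University Press, 2001.

[11] G. Henniart, ``Une preuve simple des conjectures de Langlands pour $\GL(n)$ sur un corps $p$-adique'', Invent. Math. 139 (2000), pp. 439--455.

[12] G. Henniart, ``Sur la conjecture de Langlands locale pour $\GL_n$'', J. Th\'eor. Nombres Bordeaux 13 (2001), pp. 167--187.

[13] G. Henniart, ``Correspondance de Langlands et fonctions $L$ des carr\'es ext\'erieur et sym\'etrique'', Int. Math. Res. Not. 2010, no. 4, pp. 633--673.

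[14] R. Howe, ``The Fourier transform and germs of characters (case of $\GL_n$ over a $p$-adic field)'', Math. Ann. 208 (1974), pp. 305--322.

[15] Y. Jo, M. Krishnamurthy, ``The Langlands--Shahidi method for pairs via types and covers'', arXiv:2104.04876.

[16] L. Lafforgue, ``Chtoucas de Drinfeld et correspondance de Langlands'', Invent. Math. 147 (2002), pp. 1--241.

[17] G. Laumon, M. Rapoport, U. Stuhler, ``$\mathcal D$-elliptic sheaves and the Langlands correspondence'', Invent. Math. 113 (1993), pp. 217--338.

[18] P. D. Nelson, A. Venkatesh, ``The orbit method and analysis of automorphic forms'', Acta Math. 226 (2021), pp. 1--209.

[19] F. Rodier, ``Mod\`ele de Whittaker et caract\`eres de repr\'esentations'', in Non-Commutative Harmonic Analysis, Lecture Notes in Math. 466, Springer, 1975, pp. 151--171.

[20] P. Scholze, ``The local Langlands correspondence for $\GL_n$ over $p$-adic fields'', Invent. Math. 192 (2013), pp. 663--715.

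[21] F. Shahidi, ``Local coefficients as Artin factors for real groups'', Duke Math. J. 52 (1985), pp. 973--1007.

[22] F. Shahidi, ``A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups'', Ann. of Math. 132 (1990), pp. 273--330.

[23] D. Shankman, ``Local Langlands correspondence for Asai $L$-functions and epsilon factors'', arXiv:1810.11852.

[24] D. She, ``Local Langlands correspondence for the twisted exterior and symmetric square $\epsilon$-factors of $\GL_n$'', arXiv:1910.02525.

[25] J. Tate, ``Number theoretic background'', in Automorphic Forms, Representations and $L$-functions, Proc. Sympos. Pure Math. 33, Part 2, Amer. Math. Soc., 1979, pp. 3--26.

\end{document}
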